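\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{Simplicial cones for $U\subset G$ and cones spanned by minors for base affine space $\SL_n/U$}
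\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magee found one seed in which the Gross-Hacking-Keel-Kontsevich cone for $U\subset \SL_n$ is simplicial, and one seed in which the $\gv$-vectors of the flag minors generate the integer points of the cone for $\SL_n/U$. I prove a classification theorem for each of these properties. For every simply laced $G$, and among all of the (usually infinitely many) seeds, the cone for $U$ is simplicial exactly when the seed comes from a reduced word. Among seeds that come from reduced words, the flag minors generate exactly when the pseudoline arrangement avoids an explicit pattern. This determines which string cones of type $A$ have the Minkowski property. The number of such seeds is at least the number of totally symmetric plane partitions in a cube of side $n-2$. In types $D$ and $E$, no string cone has the property.
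\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply connected, simply laced complex group with maximal unipotent subgroup $U$, and put $N=\ell(w_0)$. In each seed $s$, the potentials of \cite{GHKK} cut out polyhedral cones $\Xi_s(U)$ and $\Xi_s(G/U)$. I'll write $\Gamma_s$ for the monoid of integer points of $\Xi_s(G/U)$. Each reduced word $\ii$ for $w_0$ gives a seed $s_\ii$ \cite{BFZ}, which depends only on the commutation class of $\ii$. I'll call these \emph{word seeds}.

For $G=\SL_n$, Theorem 1 of \cite{Mag} gives a seed where $\Xi_s(U)$ is simplicial, spanned by the $\gv$-vectors of the matrix entries. Theorem 2 of \cite{Mag} says that for the standard word $(1,2,1,3,2,1,\dots)$, the cone $\Xi_s(G/U)$ is the Gelfand-Tsetlin cone, and that the $\gv$-vectors of the flag minors span its edges and generate $\Gamma_s$. This paper asks in which other seeds these conclusions hold.

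\begin{theorem}\label{thm:U}
For an arbitrary seed $s$, the following are equivalent.
\begin{enumerate}
\item $\Xi_s(U)$ is simplicial.
\item $\Xi_s(U)$ is spanned by a basis of the lattice.
\item $s$ is a word seed.
\end{enumerate}
\end{theorem}

Now take $G=\SL_n$ and draw the pseudoline arrangement of $\ii$, with the wires labeled $1,\dots,n$ from the bottom up at their \emph{left} ends. Identify each chamber with the set of wires below it. A crossing \emph{opens} the chamber immediately to its right. Suppose the crossing of wires $l<r$ opens $C$. Call this crossing \emph{bad} if there are $a<b<c<d$ with
\[
a,c\notin C,\qquad b,d\in C,\qquad b<r,\qquad l<c.
\]
Call $\ii$ \emph{good} if it has no bad crossing.

\begin{theorem}\label{thm:GU}
For $G=\SL_n$ and $s=s_\ii$, the following are equivalent.
\begin{enumerate}
\item $\ii$ is good.
\item The $\gv$-vectors of the flag minors generate $\Gamma_s$.
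\item Every edge of $\Xi_s(G/U)$ is spanned by the $\gv$-vector of a flag minor.
\item Every element of $\Gamma_s$ whose degree is a sum of two fundamental weights is a sum of $\gv$-vectors of two flag minors.
\item The string polytopes $Q_\ii(\lambda)$ have the Minkowski property: for all dominant $\lambda,\lambda'$, each integer point of $Q_\ii(\lambda+\lambda')$ is the sum of an integer point of $Q_\ii(\lambda)$ and one of $Q_\ii(\lambda')$.
\end{enumerate}
If $G$ has type $D$ or $E$, then (5) fails for every reduced word.
\end{theorem}

Three corollaries follow for $G=\SL_n$.

\begin{cor}\label{cor:count}
The flag minors generate $\Gamma_s$ in at least
\[
\prod_{1\le i\le j\le k\le n-2}\frac{i+j+k-1}{i+j+k-2}\ \ge\ 2^{(n-1)(n-2)/18}
\]
different seeds.
\end{cor}

\begin{cor}\label{cor:entries}
There is exactly one seed of $U$ in which the $\gv$-vectors of the non-constant matrix entries are linearly independent.
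\end{cor}

\begin{cor}\label{cor:GT}
In every seed, $\Xi_s(G/U)$ has at least $n(n-1)$ facets, which is the number of facets of the Gelfand-Tsetlin cone. Equality holds exactly when $s=s_\ii$ for a word whose string polytopes of regular weight are unimodularly equivalent to Gelfand-Tsetlin polytopes.
\end{cor}

\begin{remark}
Here is how these statements relate to earlier work. In word seeds, the cones were identified with the Lusztig and string cones by Bossinger-Fourier \cite{BF}, Genz-Koshevoy-Schumann \cite{GKS} and Fujita-Oya \cite{FO}. So (3)$\Rightarrow$(2) in Theorem~\ref{thm:U} is known, and the new part is (1)$\Rightarrow$(3). Cho-Kim-Lee-Park \cite{CKLP} found the words that give Gelfand-Tsetlin polytopes. Corollary~\ref{cor:GT} uses their theorem and extends it from words to all seeds. In small rank there are finitely many seeds, and these can be surveyed by computer \cite{HKL}.

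Bossinger-Lamboglia-Mincheva-Mohammadi \cite{BLMM} tested a weak form of the Minkowski property by computer for $n=4,5$, and found that it can fail. The property matters because it says that the Pl\"ucker coordinates are a Khovanskii basis, so that the string degeneration is cut out by a prime initial ideal of the Pl\"ucker ideal; see \cite{Bos}. Theorem~\ref{thm:GU} decides the property for all $n$ and all words.
\end{remark}

\begin{remark}
Unlike Theorem~\ref{thm:U}, Theorem~\ref{thm:GU} concerns word seeds only. I expect (2) and (4) to be equivalent in every seed, but I haven't proved this. Proposition~\ref{prop:mutate} proves (2) for every seed that is joined to a good word seed by a path of seeds satisfying (4).
\end{remark}

\section{Maximal unipotent in $G$}

The summands of the potential satisfy Poisson analogues of the Serre relations. I'll show that when the cone is simplicial, these relations force the monomials of the potential to spell a word.

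\subsection{Overview of word seeds}

Let $(a_{ij})$ be the Cartan matrix, and write $i\sim j$ if $a_{ij}=-1$. Put $E_i(t)=\exp(te_i)$ and $F_i(t)=\exp(tf_i)$. For any word $\jj=(j_1,\dots,j_m)$, let
\[
\varphi_\jj:\C^m\to U,\qquad (t_1,\dots,t_m)\mapsto E_{j_1}(t_1)\cdots E_{j_m}(t_m).
\]
The closure of its image has dimension equal to the length of the Demazure product of $\jj$. If $\jj$ is a reduced word for $w_0$, then $\varphi_\jj$ is birational.

Let $\cX$ be the mirror cluster variety for $U$. The potential is $W=\sum_j W_j$, with one summand for each frozen variable, hence one for each simple root. In every chart, $W_j$ is a Laurent polynomial with positive coefficients. Up to sign, $\Xi_s(U)$ is dual to the cone spanned by the exponents of $W$ in the chart $s$.

I'll use the following description of a word seed $s_\ii$; see \cite{BFZ} for the quiver and \cite{GKS} for the potential. The vertices are the chambers, that is, the pieces into which the letters $j$ of $\ii$ cut a row labeled $j$. For $U$, the rightmost chamber of each row is omitted. For a vector $g$ indexed by chambers, let $\nu_k(g)$ be the sum of its entries in row $i_k$ to the left of the $k$th letter. Let $t_k$ be the monomial on $\cX$ with exponent $-\nu_k$. Then $t_1,\dots,t_N$ are a basis of the monomials of the chart, and
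\begin{equation}\label{eq:W}
W_j=\sum_{i_k=j}t_k .
\end{equation}
In these coordinates, braid moves are Lusztig's transition maps. So the maps $\varphi_\ii$ define a single birational map $\varphi:\cX\dashrightarrow U$.

If $k<k^+$ are consecutive positions of the same letter, the chamber between them is unfrozen and has $\cX$-variable $t_k/t_{k^+}$. Let $\hat y$ be the exchange ratio at this chamber, with its left neighbor in the denominator. The exponent $y$ of $\hat y$ is, up to sign, a row of the exchange matrix. Writing $\epsilon_k$ for the unit vectors of $\Z^N$,
\begin{equation}\label{eq:y}
\nu(y)=-\epsilon_k-\epsilon_{k^+}+\sum_{k<l<k^+,\ i_l\sim i_k}\epsilon_l .
\end{equation}
In particular the exchange matrix has full rank.

\begin{lemma}\label{lem:torus}
If the $\cX$-charts of two seeds have the same monomials up to scalars, the seeds are equal.
\end{lemma}

\begin{proof}
Extend the exchange matrix to a square skew-symmetric matrix, and add the identity in the frozen block. This defines a map $p:\cA\to\cX$ which is monomial in every seed \cite[Section 2]{GHK}. The matrix is nonsingular. Indeed, pairing a kernel vector with its image shows that its frozen entries vanish, and then full rank shows that it is zero.

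So each cluster variable of one seed has a power which is a scalar times a Laurent monomial in the other seed. By the Laurent phenomenon, the variable itself has this form. Being Laurent in the adjacent seeds as well, it has nonnegative unfrozen exponents. Unfrozen cluster variables are irreducible and pairwise non-associate \cite[Theorem 1.3]{GLS}, so the two clusters coincide. A seed of full rank is determined by its cluster \cite{GSV}.
\end{proof}

\subsection{Serre relations for the potential}

For a word $\jj$, give $\C[t_1,\dots,t_m]$ the Poisson bracket
\begin{equation}\label{eq:bracket}
\{t_k,t_l\}=a_{j_kj_l}t_kt_l\qquad (k<l).
\end{equation}
Let $\chi_i:U\to\C$ be the additive character with $\varphi_\jj^*\chi_i=\sum_{j_k=i}t_k$. The next lemma is the classical limit of Feigin's homomorphism \cite{Ber}. I include a direct proof.

\begin{lemma}\label{lem:feigin}
There are derivations $\partial_i$ of $\C[U]$ such that $\{\varphi_\jj^*\chi_i,\varphi_\jj^*f\}=\varphi_\jj^*(\partial_if)$ for every word $\jj$. The smallest subalgebra containing the $\chi_i$ and stable under the $\partial_i$ is $\C[U]$.
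\end{lemma}

\begin{proof}
View $U$ as the open cell of $G/B_-$, and let $\xi_i$ be the vector field given by left multiplication by $F_i(\varepsilon)$. With $d=1+\varepsilon t$ we have
\[
F_i(\varepsilon)E_i(t)=E_i(t/d)\,\alpha_i^\vee(d^{-1})\,F_i(\varepsilon/d).
\]
Moving $F_i(\varepsilon)$ through $\varphi_\jj(t)$ therefore lifts $\xi_i$ to the derivation
\[
t_l\mapsto -t_l\Big(\delta_{i,j_l}t_l+a_{ij_l}\sum_{k<l,\ j_k=i}t_k\Big).
\]
Grade $\C[U]$ so that $\chi_j$ has degree $\alpha_j$, and let $h_i$ multiply a function of degree $\beta$ by $\langle\beta,\alpha_i^\vee\rangle$. Comparing with \eqref{eq:bracket} on each $t_l$ shows that $\partial_i=-2\xi_i-\chi_ih_i$ works.

The subalgebra in the statement is graded, so it is stable under the $\xi_i$. Let $v$ be a lowest weight vector of weight $-\omega_j$ in an irreducible representation, and consider the functions $u\mapsto\langle v^*,uv\rangle$. Replacing $v^*$ by $v^*\circ f_i$ applies $\xi_i+\delta_{ij}\chi_i$ to such a function. So they are all obtained from the function $1$, and lie in the subalgebra. As $j$ varies, they generate $\C[U]$.
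\end{proof}

Fix one word seed, and use \eqref{eq:bracket} to define a bracket on $\C(\cX)$. For $X=t_{k^+}/t_k$, formula \eqref{eq:y} gives $\{X,t_l\}=2\nu_l(y)Xt_l$. Thus the bracket is a multiple of the usual cluster Poisson bracket, for a suitable choice of the brackets between frozen variables. It follows that in \emph{every} chart
\[
\{z^m,z^{m'}\}=\omega(m,m')z^{m+m'}
\]
for some skew form $\omega$. Also, give $t_k$ degree $\alpha_{i_k}$. The unfrozen $\cX$-variables have degree $0$, so the monomials of every chart are homogeneous.

\begin{lemma}\label{lem:serre}
If $a_{ij}=0$ then $\{W_i,W_j\}=0$. If $i\sim j$ then $\{W_i,\{W_i,W_j\}\}=W_i^2W_j$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:W}. For the second, note that if $\{P,t\}=-Pt$ and $\{Q,t\}=Qt$, then
\begin{equation}\label{eq:PQ}
\{P+Q,\{P+Q,t\}\}=\big((Q-P)^2+2\{P,Q\}\big)t .
\end{equation}
Apply this to a term $t$ of $W_j$, with $P$ and $Q$ the sums of the terms of $W_i$ before and after it. Here $\{P,Q\}=2PQ$, so the right side is $W_i^2t$.
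\end{proof}

\subsection{Seeds with a simplicial cone}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
By \eqref{eq:W}, (3) implies (2), and (2) implies (1). Assume (1), and work in the chart $s$.

Let $V_j$ be the vertex set of the Newton polytope of $W_j$. Since $W_j$ has degree $\alpha_j$, the edges of the cone spanned by the exponents of $W$ correspond to the elements of $V=\bigsqcup V_j$. So $V$ consists of $N$ linearly independent vectors. Write $u_a$ for the term of $W$ with exponent $a\in V$.

Any subset $F\subset V$ spans a face of this cone. On functions supported in the cone, discarding the monomials outside the face respects both the product and the bracket. Hence Lemma~\ref{lem:serre} still holds after each $W_j$ is truncated to the face.

Take $a\in V_i$ and $F=\{a\}\cup V_j$ with $j\ne i$. For every exponent $m$ of $W_j$, this gives
\begin{equation}\label{eq:pm}
\omega(a,m)=0\ \text{ if }a_{ij}=0,\qquad \omega(a,m)=\pm1\ \text{ if }i\sim j .
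\end{equation}
For $a\in V_i$ and $b\in V_j$ with $i\sim j$, write $a\prec b$ if $\omega(a,b)=-1$. Exactly one of $a\prec b$ and $b\prec a$ holds. Call two elements of $V_j$ \emph{equivalent} if they compare in the same way to every element of $\bigcup_{i\sim j}V_i$.

Each exponent $m$ of $W_j$ is a convex combination of elements of $V_j$. By \eqref{eq:pm}, the elements that occur are all equivalent. So $W_j=\sum_K w_K$, where $K$ runs over the equivalence classes in $V_j$ and $w_K$ is supported on the convex hull of $K$.

Suppose $a,a'\in V_i$ and $a\prec b\prec a'$. Then $a$ and $a'$ are inequivalent, so $W_i$ truncates to $u_a+u_{a'}$ on the face spanned by $\{a,a',b\}$. Now \eqref{eq:PQ} and Lemma~\ref{lem:serre} show that
\begin{equation}\label{eq:two}
a\prec b\prec a',\quad a,a'\in V_i\qquad\Longrightarrow\qquad \omega(a,a')=2 .
\end{equation}
By \eqref{eq:pm} and \eqref{eq:two}, $\omega$ is constant on $K\times K'$ for any two distinct classes. So the algebra generated by the $w_K$ is closed under the bracket. By Lemma~\ref{lem:feigin} it contains $\varphi^*\C[U]$, which has transcendence degree $N$. There are therefore $N$ classes. Each is a single vertex, and $W_j=\sum_{a\in V_j}u_a$.

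I claim that $\prec$ has no directed cycle. Take a shortest one. It traces a closed walk in the Dynkin diagram, which is a tree, so the walk backtracks somewhere. That is, the cycle has consecutive elements $a\prec b\prec a'\prec c$ with $a,a'$ in the same $V_i$. If $a\prec c$, there is a shorter cycle. If $c\prec a$, then \eqref{eq:two} gives $\omega(a,a')=2=\omega(a',a)$. Both are impossible.

Number the $u_a$ as $u_1,\dots,u_N$ in an order extending $\prec$, and let $\jj$ be the word recording their degrees. Two vertices of the same degree are inequivalent, so \eqref{eq:two} applies to them. Hence the $u_k$ satisfy \eqref{eq:bracket}.

Substituting the $u_k$ into $\varphi_\jj$ gives a homomorphism $\C[U]\to\C(\cX)$. Like $\varphi^*$, it sends $\chi_i$ to $W_i$ and intertwines $\partial_i$ with $\{W_i,\cdot\,\}$. By Lemma~\ref{lem:feigin} it equals $\varphi^*$. So $\varphi_\jj$ is dominant, and $\jj$ is a reduced word for $w_0$. Since $\varphi_\jj$ is birational, the $u_k$ are the coordinates $t_k$ of the seed $s_\jj$. They generate $\C(\cX)$, so their exponents in the chart $s$ form a lattice basis. Lemma~\ref{lem:torus} gives $s=s_\jj$.
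\end{proof}

\section{Base affine space $G/U$}

Until Section~\ref{sec:DE}, $G=\SL_n$. Intervals such as $(x,n]$ are intervals of integers, and $Sab$ means $S\cup\{a,b\}$. Let $P_J$ be the flag minor with rows $[1,|J|]$ and columns $\{n+1-j: j\in J\}$. With the wires labeled on the left, the cluster variable of a chamber $C$ is $P_C$. The minor $P_J$ has \emph{degree} $\omega_{|J|}$, and its \emph{weight} is the indicator vector of $J$ in $\Z^n$.

I'll use these facts from \cite{GHKK,Mag}. In each seed, the theta functions $\vartheta_g$ with $g\in\Gamma_s$ form a homogeneous basis of $\C[G/U]$ containing the flag minors. The function $\vartheta_g$ is the Laurent monomial with exponent $g$ times a polynomial in the $\hat y$'s with constant term $1$. After a linear identification of the lattices, mutation at $k$ acts on $\gv$-vectors by
\begin{equation}\label{eq:T}
T(g)=g+\max(-g_k,0)\,y,
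\end{equation}
where $y$ is the exponent of $\hat y_k$. This $y$ has degree $0$ and $k$th entry $0$.

\subsection{$\gv$-vectors and sorting}

Call the $n$ heights in a pseudoline arrangement \emph{tracks}. Given $J$, start on the left with a $1$ on each track in $J$ and a $0$ on the others. At each crossing, send the larger of the two incoming values to the lower track. I'll call this the \emph{run} of $J$, and I'll list the inputs of a crossing with the lower one first. Put $\tau_k(J)=1$ if the $k$th crossing has input $(0,1)$, and $\tau_k(J)=0$ otherwise.

Turning the arrangement upside down while exchanging $0$ and $1$ preserves runs and bad crossings. This is the symmetry I refer to below.

\begin{lemma}\label{lem:rank}
The number $f_C(J)$ of $1$'s below a chamber $C$ in the run of $J$ is
\[
f_C(J)=\min_{0\le x\le n}\phi_C(x),\qquad\text{where}\quad \phi_C(x)=|J\cap[1,x]|+|C\cap(x,n]| .
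\]
In particular, every run ends with its $1$'s on the lowest tracks.
\end{lemma}

\begin{proof}
For $C=[1,k]$ the minimum is attained at $x=k$, and the formula holds. If $l<r$ cross with the wires $S$ below them, then $f_{Sr}=\min(f_S+1,f_{Slr})$. Also $\phi_{Sr}=\min(\phi_S+1,\phi_{Slr})$ in each of the ranges $x<l$, $l\le x<r$ and $r\le x$. Now use induction from left to right.
\end{proof}

The identification with the string cone in the next proposition is known \cite{BF,GKS,FO}. I give the argument because the conventions matter here.

\begin{prop}\label{prop:string}
The linear map sending $\gv(P_C)$ to $(\omega_{|C|},\tau(C))$ for each chamber $C$ is an isomorphism of lattices. It sends $\gv(P_J)$ to $(\omega_{|J|},\tau(J))$ for every $J$. It identifies the degree $\lambda$ part of $\Gamma_{s_\ii}$ with the integer points of $Q_\ii(\lambda)$.
\end{prop}

\begin{proof}
Consider the run of a chamber set $C$. Before the chamber $C$, no wire of $C$ crosses a larger wire outside $C$. So the values follow the wires, and the input $(1,0)$ does not occur. After $C$, it occurs exactly at the crossings in row $|C|$. Thus $\nu_k(\gv(P_C))$ records whether the $k$th input is $(1,0)$.

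It follows that $\nu_k+\tau_k$ is the lower output minus the upper output at the $k$th crossing. Extend this relation linearly. The final outputs are determined by the degree $\lambda$. Working from right to left, we see that $(\lambda,\nu)$ and $(\lambda,\tau)$ determine each other over $\Z$. Since $(\lambda,\nu)$ are lattice coordinates, so are $(\lambda,\tau)$. The same relation turns \eqref{eq:y} into $\tau(y)=\epsilon_{k^+}-\epsilon_k$.

Now substitute for $P_J$ the minor of $E_{i_N}(t_N)\cdots E_{i_1}(t_1)$ with rows $[1,|J|]$ and columns $J$. This is a ring homomorphism, injective in each degree. Order the monomials lexicographically with $t_1\gg t_2\gg\cdots$. The terms of $P_J$ correspond to passing $J$ through the arrangement, with an optional swap of weight $t_k$ at each input $(0,1)$. So its leading term is $t^{\tau(J)}$.

Each $\hat y$ has negative leading exponent, so $\vartheta_g$ has leading exponent $\tau(g)$. This proves the second claim. It also identifies $\Gamma_{s_\ii}$ with the set of degrees and leading exponents of homogeneous functions. These leading exponents are the string parameters \cite{Kav}, which are the integer points of the $Q_\ii(\lambda)$ \cite{Lit}.
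\end{proof}

To describe a sum of two runs, put a \emph{load} $0$, $1$ or $2$ on each track, and call a load $1$ a \emph{token}. At a crossing whose input is not $(1,1)$, the larger load moves to the lower track. At an input $(1,1)$ two tokens \emph{meet}. They either \emph{bounce}, staying on their tracks, or \emph{merge} into the output $(2,0)$. I'll call a sequence of such steps a \emph{process}. The surviving tokens never change their order.

A coloring of the tokens by two colors is \emph{proper} if tokens that bounce have equal colors and tokens that merge have different colors. Given a proper coloring, let $I$ consist of the starting tracks of the $2$'s and of the tokens of the first color. Define $J$ in the same way with the second color. The process is then the sum of the runs of $I$ and $J$. For fixed starting loads, the process and the vector $\tau(I)+\tau(J)$ determine each other.

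\subsection{A bad crossing gives an extra edge}

\begin{prop}\label{prop:bad}
If $\ii$ has a bad crossing, then some element of $\Gamma_{s_\ii}$ of degree $\omega_p+\omega_{p+2}$ is outside the real cone spanned by the $\gv$-vectors of the flag minors.
\end{prop}

\begin{proof}
Let the crossing of $l<r$ be bad, opening $C=Sr$. By definition there is an $x$ with $l\le x<r$ such that neither $C\cap[1,x]$ nor $C\cap(x,n]$ is an initial segment of its interval. Choose
\[
a=\min\big([1,n]\setminus C\big),\quad b=\max\big(C\cap[1,x]\big),\quad c=\min\big((x,n]\setminus C\big),\quad d=\max C .
\]
Then $a<b\le x<c<d$, $a\le l$ and $r\le d$. Put $A=C\setminus\{b,d\}$.

For sets of equal size, write $K\le D$ if $|K\cap[1,j]|\ge|D\cap[1,j]|$ for all $j$. By Lemma~\ref{lem:rank}, this holds for a chamber $D$ exactly when the run of $K$ has all of its $1$'s below $D$. We have
\[
Aa\le Ab\le S,\qquad Aabc\le Aabd\le Slr,\qquad Aab\le Sl,\qquad Aac\not\le Sl,
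\]
where the last relation fails at $j=x$. So just before the crossing, the runs of $Aa$ and $Ab$ agree, the runs of $Aabc$ and $Aabd$ agree, and the runs of $Aab$ and $Aac$ differ.

Consider the process with $2$'s on $A$ and tokens $a,b,c,d$ in which all meetings are bounces. The three pairs of runs above first become equal when $a$ meets $b$, when $c$ meets $d$, and when $b$ meets $c$, respectively. Hence $a$ meets $b$, and $c$ meets $d$, before $b$ meets $c$.

For $e\in\{a,b,c,d\}$ put $R_e=P_{Ae}P_{Aabcd\setminus e}$. The products $R_a$ and $R_b$ give the same process, in which $a,b$ merge and $c,d$ bounce. So they have the same leading term. The same holds for $R_c$ and $R_d$. By the Pl\"ucker relation,
\[
z:=R_b-R_a=R_c-R_d .
\]
This function is nonzero, and its leading exponent is smaller than that of every $R_e$. Let $\gamma\in\Gamma_{s_\ii}$ be the corresponding point.

Suppose $\gamma=\sum_J \kappa_J\,\gv(P_J)$ with real $\kappa_J\ge0$. By degree, only sets of size $|A|+1$ and $|A|+3$ occur, and the coefficients of each size add up to $1$. By weight, each $J$ that occurs satisfies $A\subset J\subset Aabcd$, and $\kappa_{Ae}=\kappa_{Aabcd\setminus e}$. So the leading exponent of $z$ is a convex combination of those of the $R_e$. This is impossible, since all four are larger.
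\end{proof}

\subsection{Products of two minors for good words}

The \emph{past} of a crossing $X$ is the set of other crossings from which $X$ can be reached by a rightward path in the arrangement. Commutations do not affect runs, and we can use them to make the past of $X$ be exactly the set of earlier crossings.

\begin{lemma}\label{lem:past}
Order the crossings in this way. Suppose $X$ is not bad and the run of $J$ has input $(0,1)$ at $X$. Consider the tracks that take part in some earlier crossing. Just before $X$, either all such tracks below $X$ carry $1$, or all such tracks above $X$ carry $0$.
\end{lemma}

\begin{proof}
Let $X$ be the crossing of $l<r$, with the wires $S$ below it. The input gives $f_{Sl}=f_S$ and $f_{Sr}=f_S+1$. Let $x$ minimize $\phi_{Sl}$. Then $\phi_{Sr}(x)>\phi_{Sl}(x)$, so $l\le x<r$ and
\begin{equation}\label{eq:fS}
f_S=|J\cap[1,x]|+|S\cap(x,n]| .
\end{equation}
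Since $X$ is not bad, $Sr$ meets one of $[1,x]$ and $(x,n]$ in an initial segment. By symmetry assume $S\cap[1,x]=[1,\alpha]$. Then $\alpha<l$. At $X$, the wires of $[1,\alpha]$ are below those of $(\alpha,x]$, so these two groups have not yet crossed.

I claim that no crossing in the past of $X$ involves a wire of $[1,\alpha]$. Such a crossing would lie below all the wires of $(\alpha,x]$. Follow a path from it to $X$, up to the first crossing that involves a wire $w\in(\alpha,x]$. The path arrives from below, so it arrives on a wire smaller than $w$. That wire is not in $(\alpha,x]$, so it is in $[1,\alpha]$. This contradicts the previous paragraph.

So the tracks $1,\dots,\alpha$ take part in no earlier crossing, and they carry $|J\cap[1,\alpha]|$ of the $1$'s. By \eqref{eq:fS}, the other $|S|-\alpha=|S\cap(x,n]|$ tracks below $X$ all carry $1$.
\end{proof}

\begin{prop}\label{prop:two}
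A good word satisfies condition (4) of Theorem~\ref{thm:GU}.
\end{prop}

\begin{proof}
Fix a degree $\omega_p+\omega_q$ with $p\le q$, and a weight $\mu\in\{0,1,2\}^n$ occurring in that degree. Let $e$ be the number of $2$'s in $\mu$. The elements of $\Gamma_{s_\ii}$ of this degree and weight are counted by two-column tableaux. Equivalently, they are counted by \emph{cup diagrams}: noncrossing partial matchings of the tokens of $\mu$ with $p-e$ pairs, such that no unmatched token lies between two matched partners.

A cup diagram defines a process, in which two tokens that meet merge exactly when they are partners. I claim that the following holds at every stage.
\begin{quote}
Color the surviving tokens so that any two that have met have equal colors. Then the coloring extends to a proper coloring of the process so far.
\end{quote}
Use induction on the number of crossings. Only a merge needs an argument. Say $b$ and $c$ merge at $X$, with $b$ below $c$. This is their first meeting. Among the survivors, $b$ can have met only the next token $a$ below it, and $c$ can have met only the next token $d$ above it. Unless both of these meetings have occurred, we can give $b$ and $c$ different colors, compatibly with the given coloring, and apply the induction hypothesis.

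Suppose both have occurred. Give $b$ and all lower survivors the first color, and give $c$ and all higher survivors the second. By induction this coloring comes from a pair $(I,J)$. The run of $J$ has value $0$ at $a$ and $b$, and value $1$ at $c$ and $d$. In particular its input at $X$ is $(0,1)$. Both meetings are in the past of $X$. So after reordering as in Lemma~\ref{lem:past}, the tokens $a$ and $d$ still survive just before $X$, on tracks that take part in earlier crossings. This contradicts the lemma and proves the claim.

The whole process is therefore a sum of two runs. Both end with their $1$'s at the bottom, so in any proper coloring the final survivors all have one color. By the claim, any two consecutive final survivors must then have met. An innermost surviving pair of partners would be consecutive, and so would have merged. Hence every pair of partners merges.

It follows that the two runs come from sets of sizes $p$ and $q$, and that the process determines the cup diagram. We have found as many distinct sums $\gv(P_I)+\gv(P_J)$ as there are elements of $\Gamma_{s_\ii}$ of this degree and weight.
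\end{proof}

\subsection{From two minors to any number}

The plan is to carry the generators from one seed to the next. A similar strategy is used for matching field polytopes in \cite{CHM}. The first step works for arbitrary seeds.

\begin{prop}\label{prop:mutate}
Let $s'$ be a mutation of a seed $s$. If the flag minors generate $\Gamma_s$ and $s'$ satisfies condition (4), then the flag minors generate $\Gamma_{s'}$.
\end{prop}

\begin{proof}
Use the notation of \eqref{eq:T}, and note that $T(g+jy)=T(g)+jy$. For a list $\JJ$ of flag minors, let $g(\JJ)$ and $g'(\JJ)$ be the sums of their $\gv$-vectors in $s$ and in $s'$. Then
\[
g'(\JJ)=T(g(\JJ))+p(\JJ)\,y
\]
for an integer $p(\JJ)\ge0$. This integer is positive exactly when the $k$th entries of the $\gv$-vectors in the list take both signs.

Fix $\gamma\in\Gamma_s$. I need a list with $g'(\JJ)=T(\gamma)$. Consider the lists with $\gamma=g(\JJ)+jy$ and $0\le j\le p(\JJ)$. By hypothesis there is one with $j=0$. Choose one with $q=p(\JJ)-j$ minimal. Then $g'(\JJ)=T(\gamma)+qy$, so assume $q>0$.

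The list contains a pair $\II$ with $p(\II)>0$. Put $r=\min(q,p(\II))$. The integer point $g'(\II)-ry$ lies on the segment between $T(g(\II))$ and $g'(\II)$, so it is in $\Gamma_{s'}$. By (4) it equals $g'(\II')$ for some pair $\II'$. Replacing $\II$ by $\II'$ gives a list $\JJ'$ with
\[
g'(\JJ')=T(\gamma)+(q-r)y .
\]
If $r=q$ we are done. Otherwise $g'(\II')=T(g(\II))$, so $g(\II)=g(\II')+p(\II')y$. Then $\gamma=g(\JJ')+j'y$ with $j'=j+p(\II')\ge0$ and $0<p(\JJ')-j'=q-r<q$. This contradicts the choice of $\JJ$.
\end{proof}

It remains to connect the good words. Up to commutations, a braid move flips a triangular chamber. It is a single mutation \cite{BFZ}. If the triangle is bounded by wires $a<b<c$, with the wires $S$ below, its two states are
\begin{align*}
(+)&\quad\text{crossings }(a,b),\ (a,c),\ (b,c),\quad\text{opening }Sb,\ Sbc,\ Sc;\\
(-)&\quad\text{crossings }(b,c),\ (a,c),\ (a,b),\quad\text{opening }Sac,\ Sc,\ Sbc.
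\end{align*}
Every other crossing keeps the chamber it opens.

An \emph{ascent} of $C$ is an index $x\in[1,n-1]$ with $x\notin C$ and $x+1\in C$. A bad crossing opens a chamber with at least two ascents. Call a word \emph{shifted} if each chamber has at most one ascent. Shifted words are good.

\begin{lemma}\label{lem:reduce}
Every good word can be turned into a shifted word by commutations and braid moves that pass only through good words.
\end{lemma}

\begin{proof}
I'll reduce the number of chambers with two or more ascents. Take the last crossing $(a,b)$ that opens such a chamber $C=Sb$. Since it is not bad, either $b-1$ is the first ascent of $C$ or $a$ is the last. By symmetry assume the former. Then $S\cap[1,b)=[1,\alpha]$ with $\alpha<a$, and $S$ has an ascent larger than $b$. Every chamber opened later has at most one ascent.

The chamber $C$ is bounded, because the chambers on the far right have one ascent. Its floor starts on wire $b$ and its ceiling starts on wire $a$. From left to right, the labels decrease along the floor of any chamber and increase along its ceiling.

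A first crossing $(e,b)$ on the floor would open $C\setminus\{e\}$, which has at least two ascents. So the floor is $b$ throughout, and $C$ is closed by a crossing of $b$ with a larger wire. Hence there is a first crossing $(a,c)$ on the ceiling. It opens $Sbc$, which has an ascent in $[a,b)$ and therefore no other. This forces $c>b$ and
\[
S=[1,\alpha]\cup\big((b,\beta]\setminus\{c\}\big)\qquad\text{for some }\beta>c .
\]
A second ceiling crossing $(c,h)$ would open $Sbh$, which has at least two ascents. So $C$ is a triangle in state $(+)$.

Next I claim that $a=\alpha+1$. If not, the chamber $Sa$ omits $\alpha+1$ and $c$, and contains $a$ and $\beta$, where $\alpha+1<a<c<\beta$. This chamber is closed by $(a,b)$, so it is opened by a crossing $(l,r)$ with $l\le b$ and $r\ge a$. That crossing is not bad, so $r=a$ and $l<a$. The ceiling of $Sa$ then has a crossing $(h,h')$ with $h<a<h'\le b$. It opens $Sah'$, and the same four indices show that it is bad. This proves the claim.

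Now flip the triangle. The three new crossings open
\[
Sac=[1,a]\cup(b,\beta],\qquad Sc=[1,a)\cup(b,\beta],\qquad Sbc=[1,a)\cup[b,\beta] .
\]
Each has one ascent. So the new word is good, and the chamber $C$ is gone.
\end{proof}

Call a triple of wires $a<b<c$ \emph{negative} if $b$ crosses $c$ before it crosses $a$.

\begin{lemma}\label{lem:shifted}
Taking negative triples gives a bijection from commutation classes of shifted words to order ideals of the set of triples, ordered componentwise. Every shifted word is joined to the standard word by commutations and braid moves through shifted words.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{Zie}, taking negative triples identifies all commutation classes with the sets of triples that meet each chain $abc<abd<acd<bcd$ in a beginning or an ending segment. Adding or removing one triple is a braid move.

Fix $a<b<c<d$. If some chamber meets $\{a,b,c,d\}$ in $\{b,d\}$, then $bcd$ is negative and $abc$ is not. Conversely, these signs put the four wires in the order $d,b,c,a$ just before $b$ crosses $c$, and this gives such a chamber. So a word is shifted exactly when its negative triples meet each of the chains in a beginning segment. Every covering relation lies in one of the chains, so this says that the negative triples form an order ideal.

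Removing maximal elements one at a time leads to the empty ideal, which corresponds to the standard word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GU} for $\SL_n$]
Proposition~\ref{prop:string} gives (2)$\Leftrightarrow$(5), and (2) clearly implies (3) and (4). By Proposition~\ref{prop:bad}, each of (3) and (4) implies (1).

Assume (1). Lemmas~\ref{lem:reduce} and~\ref{lem:shifted} join the standard word to $\ii$ through good words. All of them satisfy (4) by Proposition~\ref{prop:two}. The standard word satisfies (2) by \cite[Theorem 2]{Mag}. Proposition~\ref{prop:mutate} carries (2) along the path.
\end{proof}

\subsection{Types $D$ and $E$, and the corollaries}\label{sec:DE}

\begin{proof}[Proof of Theorem~\ref{thm:GU} in types $D$ and $E$]
The integer points of $Q_\ii(\lambda)$ are the string parameters of the nonzero weight vectors $v\in V_\lambda$ \cite{Lit,Kav}. The first parameter is the largest $\tau_1$ with $e_{i_1}^{\tau_1}v\neq0$, and the rest are obtained by continuing from $e_{i_1}^{\tau_1}v$.

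Let $0$ be the trivalent node. Name its neighbors $p,q,r$ so that $q$ and $r$ both occur in $\ii$ before the first $p$. Put $\lambda=\omega_q+\omega_r$. Under the $\SL_4$ with nodes $q,0,r$, the highest weight vector generates the adjoint representation. Its zero weight space contains a nonzero vector $v'$ killed by $e_q$ and $e_r$.

The weight of $v'$ pairs to $1$ with $\alpha_p^\vee$, so $v=f_pv'$ is nonzero. It is killed by $e_q$ and $e_r$. For weight reasons it is also killed by every other $e_j$ with $j\neq p$. So its string parameters vanish before the first $p$.

Suppose they were the sum of the parameters of $v_1\in V_{\omega_q}$ and $v_2\in V_{\omega_r}$. Then $v_1$ has weight $\omega_q-\sum_{j\in Y}\alpha_j$ and $v_2$ has weight $\omega_r-\sum_{j\in Y'}\alpha_j$, where $Y\sqcup Y'=\{0,p,q,r\}$. The set $Y$ is empty or is connected and contains $q$, and similarly for $Y'$ and $r$. Up to exchanging $q$ and $r$, this leaves $Y=\{q\}$ or $Y=\emptyset$.

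In the first case, only $e_q$ acts nontrivially on $v_1$. In the second, exactly $e_p$ and $e_q$ act nontrivially on $v_2$. Either way the parameter at the first $q$ is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Different commutation classes have different chamber sets, so they give different seeds. The ideals of Lemma~\ref{lem:shifted} are the totally symmetric plane partitions in a cube of side $n-2$, and the product formula is Stembridge's \cite{Ste}. The triples with a given sum form an antichain. There are fewer than $3n$ sums, so one such antichain has at least $\binom n3/3n$ elements. Its subsets generate distinct ideals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entries}]
Existence is \cite[Theorem 1]{Mag}. Suppose the $\gv$-vectors of the matrix entries are independent in a seed $s$. Choose a monomial order in which each $\hat y$ is smaller than $1$. Distinct monomials in the entries then have distinct leading exponents. So these $\gv$-vectors freely generate the integer points of $\Xi_s(U)$. By Theorem~\ref{thm:U}, $s$ is a word seed, and each entry has a unit vector as its $\nu$.

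The entries are the $P_J$ with $J=\{a\}\cup(b,n]$ and $a<b$. By the proof of Proposition~\ref{prop:string}, $\nu$ records the inputs $(1,0)$ in the run of $J$. In this run, the wires smaller than $a$ always carry $0$ and the wires larger than $b$ always carry $1$. The remaining $1$ stays on the lowest of the wires $a,\dots,b$. So the lowest of these wires changes only once, from $a$ to $b$. Every wire in between then passes above the crossing $(a,b)$. Hence all triples are negative, which determines the commutation class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GT}]
Each summand of the potential involves its own frozen coordinate and no other. So the facets of $\Xi_s(G/U)$ correspond to the vertices of the Newton polytopes of the $2(n-1)$ summands.

The summands attached to the frozen variables $P_{[1,k]}$ form the potential for $U$. The cone $\Xi_s(U)$ contains no line, since $\C[U]$ is positively graded with only constants in degree $0$. So these summands contribute at least $N$ facets. By Theorem~\ref{thm:U}, equality holds exactly in word seeds.

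The other summands cut out the cone for the localization of $\C[G/U]$ at the $P_{[1,k]}$. This ring is $\C[U]$ tensored with a Laurent polynomial ring in $n-1$ variables. By the same grading, the largest linear subspace of its cone has dimension $n-1$. So these summands also contribute at least $N$ facets. In a word seed, Proposition~\ref{prop:string} identifies the quotient by this subspace with the string cone.

The total is therefore at least $2N=n(n-1)$, with equality exactly in word seeds with a simplicial string cone. By \cite[Theorem A]{CKLP}, these are the words in the statement.
\end{proof}

\begin{example}
Let $n=4$ and $\ii=(1,3,2,1,3,2)$. The third crossing is $(1,4)$ and it opens $\{2,4\}$, so it is bad. Under the substitution of Proposition~\ref{prop:string},
\begin{align*}
P_1P_{234}&=t_1t_3t_5, & P_2P_{134}&=(t_1+t_4)t_3t_5,\\
P_4P_{123}&=t_2t_3t_4, & P_3P_{124}&=(t_2+t_5)t_3t_4 .
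\end{align*}
The function $z$ of Proposition~\ref{prop:bad} is $t_3t_4t_5$, which is not the leading term of any of the four products. The other seven commutation classes for $n=4$ are good, and five of them are shifted.
\end{example}

\end{document}
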